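\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{question*}{Question}
\newtheorem{no}[subsubsection]{\S}

\begin{document}

\title[Conservative random subgroups without invariant measures]{Elementwise conservative random subgroups whose support carries no invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

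\begin{abstract}
We show that countable non-abelian free groups, and non-elementary hyperbolic groups with trivial finite radical, admit elementwise conservative random subgroups whose topological support is minimal and carries no invariant random subgroup. There are continuum many such supports, all Krieger types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$ occur on each, and almost every subgroup is core-free and co-highly transitive. We prove the corresponding statement about boomerang subgroups for all countable acylindrically hyperbolic groups. This answers a question of Glasner, Hartnick and Lederle. The proof constructs actions on $\Z$ as limits of periodic partial actions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigidity and flexibility of random subgroups}

A countable group $\Gamma$ acts by conjugation on its Chabauty space $\Sub(\Gamma)\subset\{0,1\}^\Gamma$. The invariant probability measures of this action are the \emph{invariant random subgroups} (IRSs), and its minimal closed invariant sets are the \emph{uniformly recurrent subgroups} (URSs) of \cite{GW}. Many arguments about IRSs use invariance only through Poincar\'e recurrence. For instance, Glasner and Lederle \cite{GL} showed that for simple lattices of $\mathbb Q$-rank at least two, recurrence alone implies the conclusion of the Nevo--Stuck--Zimmer theorem.

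In rank one, recurrence is expected to be much weaker than invariance. The purpose of this article is to confirm this in a strong form. We construct recurrent subgroups from which no IRS can be obtained, even by passing to limits of conjugates.

\subsection{ECRSs whose support carries no IRS}

We use the terminology of \cite{GHL}.

\begin{definition*}
A non-singular probability measure on $\Sub(\Gamma)$ is an \emph{elementwise conservative random subgroup} (ECRS) if no element of $\Gamma$ has a wandering set of positive measure. A \emph{boomerang subgroup} is a point of $\Sub(\Gamma)$ which is recurrent for each element of $\Gamma$. A subgroup $\Delta$ is \emph{core-free} if the action on $\Delta\backslash\Gamma$ is faithful, and \emph{co-highly transitive} if this action is $k$-transitive for all $k$.
\end{definition*}

Our starting point is the main result of Glasner, Hartnick and Lederle.

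\begin{theorem*}[{\cite[Theorem 1]{GHL}}]
In a countable non-abelian free group there is an uncountable family of ergodic ECRSs, singular to each other and to all IRSs, whose typical subgroups are core-free, co-amenable and co-highly transitive.
\end{theorem*}

The orbit closure of a co-amenable subgroup $\Delta$ always supports an IRS, since an invariant mean on $\Delta\backslash\Gamma$ can be pushed forward to it. So each of these ECRSs has an IRS on its topological support. It is asked in \cite[\S1.5.1]{GHL} whether a free group has even one boomerang subgroup whose orbit closure supports no IRS. We show that there are whole ECRSs of such subgroups, and not only in free groups. Recall that the \emph{finite radical} is the largest finite normal subgroup.

\begin{theorem}[ECRSs away from all IRSs]\label{Main}
Let $\Gamma$ be a countable non-abelian free group, or a non-elementary hyperbolic group with trivial finite radical. Then there are continuum many pairwise disjoint URSs $Z\subset\Sub(\Gamma)$ with the following properties.
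\begin{enumerate}
\item There is no $\Gamma$-invariant probability measure on $Z$.
\item For each of the Krieger types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $\lambda\in[0,1]$, there is a non-atomic ergodic ECRS of this type with topological support $Z$, for which almost every subgroup is core-free and co-highly transitive.
\end{enumerate}
\end{theorem}

The only conclusion of \cite[Theorem 1]{GHL} that we give up is co-amenability. As just explained, it is incompatible with (1).

\subsection{Toeplitz actions on the integers}

Call a possibly infinite generating set $\cX$ of $\Gamma$ \emph{acylindrical} if the Cayley graph is hyperbolic and the action of $\Gamma$ on it is acylindrical and non-elementary. The groups which have such a set are the \emph{acylindrically hyperbolic} groups \cite[Theorem 1.2]{Osin16}. For the groups in Theorem \ref{Main} we can take a basis, respectively a finite generating set, and then every element of infinite order is loxodromic. All our results come from the following construction.

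\begin{theorem}[Toeplitz actions]\label{Toeplitz}
Let $\Gamma$ be a countable group with an acylindrical generating set and trivial finite radical. Then there are $a\in\Gamma$, positive integers $q_1\mid q_2\mid\cdots$ and a right action of $\Gamma$ on $\Z$ with the following properties.
\begin{enumerate}
\item We have $x\cdot a=x+1$. For all $x\in\Z$ and $g\in\Gamma$ there is $n$ such that $(x+m)\cdot g=x\cdot g+m$ for all $m\in 2q_n\Z$.
\item The action is faithful and highly transitive.
\item For all $\gamma\in\Gamma$ and all $n$ there is $k\ge1$ with $0\cdot\gamma^k\in 2q_n\Z$.
\item If $\gamma$ is loxodromic or of finite order and $x\in\Z$, then there are $n,k\geq 1$ and $m\in 2q_n\Z$ such that $y\cdot\gamma^k=y+m$ for all $y\in x+2q_n\Z$.
\item The closure in $\Sub(\Gamma)$ of the set of point stabilizers supports no IRS.
\end{enumerate}
\end{theorem}

The proof has three ingredients. The first is an obstruction to invariant measures. We fix $b\in\Gamma$ and a periodic set $A\subset\Z$ of density greater than $1/2$, and we never allow $b$ to map a point of $A$ into $A$.

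The second is an approximation by periodic partial actions. At each stage many positions in $\Z$ are still \emph{fresh}, that is, far from $A$ and from everything defined so far. New relations are attached at fresh positions and then repeated with a much longer period.

The third ingredient deals with the main difficulty. The fresh intervals have bounded length, so we cannot use a combination theorem whose constants get worse at each step. We avoid any such loss by means of the exact projection axioms of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}.

\subsection{Variants and refinements}

The topological part of Theorem \ref{Main} holds in much greater generality.

\begin{theorem}\label{Boom}
Let $\Gamma$ be a countable acylindrically hyperbolic group. Then there are continuum many pairwise disjoint URSs of $\Gamma$ which support no IRS, and in which a generic subgroup is a co-highly transitive boomerang subgroup whose core is the finite radical of $\Gamma$.
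\end{theorem}

If one does not insist on core-free subgroups, then Theorem \ref{Main} covers all lattices of rank one.

\begin{corollary}\label{Lattices}
Apart from core-freeness, the conclusions of Theorem \ref{Main} hold for every countable group with a non-elementary hyperbolic quotient. In particular, they hold for all lattices in connected center-free simple Lie groups of real rank one.
\end{corollary}

\subsection{Related results and open problems}

\begin{no}
The closest earlier result is due to Lederle \cite{Led}, who constructed boomerang subgroups of free groups with small critical exponent. As explained in \cite[\S1.5.1]{GHL}, their orbit closures support exactly one IRS, namely the Dirac mass at the trivial subgroup. URSs without invariant measures were constructed by Elek \cite{Elek}. Cortez and G\'omez \cite{CG} found Toeplitz subshifts without invariant measures over all non-amenable residually finite groups, which is a symbolic relative of Theorem \ref{Boom}. Faithful highly transitive actions of the groups in Theorem \ref{Toeplitz} are due to Hull and Osin \cite{HO}, and in the hyperbolic case to Chaynikov \cite{Cha}.

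The idea of letting one element act as a fixed shift is taken from \cite{GHL}, which builds on \cite{Bowen,EG}. The unused margins between our periods play the role of the black stripes of the zebra permutations in \cite{GHL}. Adjoining a high power of an element to a quasiconvex subgroup is classical ping-pong, compare \cite{Gitik}; we redo the argument because we need to control projections.
\end{no}

\begin{no}
We do not obtain the measure-theoretic statement in the full generality of Theorem \ref{Boom}. For elliptic elements of infinite order we have only property (3) of Theorem \ref{Toeplitz}, whereas our proof of conservativity uses (4).
\begin{question*}
Does Theorem \ref{Main} hold for all countable acylindrically hyperbolic groups with trivial finite radical?
\end{question*}
\end{no}

\subsection{Organization of the article}
Section \ref{SecPrelim} contains geometric preliminaries. Sections \ref{SecGlue} and \ref{SecEnlarge} provide two operations on convex cocompact subgroups, gluing and enlarging. In Section \ref{SecPeriodic} these are used to extend periodic partial actions. The results stated above are deduced in Section \ref{SecProofs}.

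\section{Preliminaries}\label{SecPrelim}

\subsection{Acylindrical actions}

\begin{no}\label{Setting}
Until the end of the proof of Theorem \ref{Toeplitz}, $\Gamma$ is a countable group with trivial finite radical and $\cX$ is an acylindrical generating set. We write $d$ for the word metric, $[x,y]$ for a geodesic and $(x|y)_w$ for the Gromov product. We fix $\delta$ such that $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all points. Acylindricity implies that for each $\epsilon$ there is $r$ such that, given two points at distance at least $r$, only finitely many elements move both by at most $\epsilon$.

Every element is elliptic or loxodromic \cite[Theorem 1.1]{Osin16}. A loxodromic element $\gamma$ lies in a unique maximal virtually cyclic subgroup $E(\gamma)$, and the nearest point projections between distinct left cosets of $E(\gamma)$ have uniformly bounded diameter \cite[Section 6.1]{DGO}. Since the finite radical is trivial, there is a loxodromic element $a$ with $E(a)=\langle a\rangle$ \cite[Lemma 5.6]{Hull}. We fix such an $a$, and an element $b\notin\langle a\rangle$.

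The symbol $O(1)$ denotes a bound that depends only on $\Gamma$, $\cX$, $a$ and $b$. We freely use the following standard facts. The product $(x|y)_w$ equals $d(w,[x,y])$ up to $O(1)$. An elliptic cyclic group has an orbit of diameter $O(1)$. Nearest point projection to a quasiconvex set is coarsely Lipschitz, and a geodesic whose endpoints have distant projections passes close to both projections.
\end{no}

\begin{no}\label{Broken}
We need the usual lemma on broken geodesics.
\begin{lemma*}
Suppose that $(x_{i-1}|x_{i+1})_{x_i}\le\kappa$ for $1\le i\le k$ and that $d(x_i,x_{i+1})>2\kappa+3\delta$ for $1\le i<k$. Then $(x_0|x_{k+1})_{x_i}\le\kappa+2\delta$ for $1\le i\le k$, and
\[
d(x_0,x_{k+1})\ge\sum_{i=0}^k d(x_i,x_{i+1})-2k(\kappa+\delta).
\]
\end{lemma*}
\begin{proof}
We claim that $(x_0|x_{i+1})_{x_i}\le\kappa+\delta$. If this holds for $i-1$, then $(x_0|x_{i-1})_{x_i}>\kappa+2\delta$, and hyperbolicity gives it for $i$. Summing the claim over $i$ gives the displayed inequality. By symmetry $(x_{i+1}|x_{k+1})_{x_i}>\kappa+2\delta$ for $i<k$, and one more use of hyperbolicity gives the first assertion.
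\end{proof}
\end{no}

\begin{no}\label{Power}
A subset of $\Gamma$ is \emph{locally finite} if it meets every ball in a finite set. A subgroup is \emph{convex cocompact} if it is quasiconvex and locally finite in this sense.
\begin{lemma*}
If a convex cocompact subgroup $H$ contains no non-trivial power of a loxodromic element $\gamma$, then its nearest point projection to $\langle\gamma\rangle$ is bounded.
\end{lemma*}
\begin{proof}
Otherwise, after possibly inverting $\gamma$, there are $D$ and elements $h_n=\gamma^ne_n\in H$, $n\ge0$, with $d(1,e_n)\le D$. Fix a large $k$. By local finiteness, $h_n^{-1}h_{n+k}$ is constant on an infinite set of indices. For $n,n'$ in this set, $e_ne_{n'}^{-1}=\gamma^ke_{n+k}e_{n'+k}^{-1}\gamma^{-k}$ moves both $1$ and $\gamma^k$ by at most $2D$. By acylindricity $e_n=e_{n'}$ for some $n\ne n'$, and so $\gamma^{n-n'}\in H$.
\end{proof}
\end{no}

\subsection{Lines and projections}

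\begin{no}\label{Axioms}
A \emph{line} is a left coset of $\ell:=\langle a\rangle$. We order each line by the exponent of $a$ and give it the metric in which $ga^i$ and $ga^j$ have distance $|i-j|$. Lines are uniformly quasiconvex and have uniformly bounded projections to each other, so they satisfy the projection axioms of Bestvina, Bromberg and Fujiwara \cite[Proposition 3.1]{BBF}. By \cite[Theorem 4.1 and Lemma 4.13]{BBFS}, the projections can be changed equivariantly, by a bounded amount, so that the following holds: if two lines $X,X'$ have distant projections to a third line $Y$, then $X'$ and $Y$ have \emph{equal} projections to $X$.

For a line $Y$ and $z\notin Y$, let $\pi_Y(z)$ be the least point of the modified projection of $z\ell$ to $Y$. For $z\in Y$ put $\pi_Y(z):=z$. The maps $\pi_Y\colon\Gamma\to Y$ are equivariant, constant on every line other than $Y$, and $O(1)$-close to nearest point projections. Write $d_Y(z,z')$ for the distance in $Y$ between $\pi_Y(z)$ and $\pi_Y(z')$. There is a constant $\theta\geq 1$ with the following properties.
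\begin{enumerate}[(P1)]
\item If $X\ne Y$ are lines and $d_Y(z,X)>\theta$, then $\pi_X(z)=\pi_X(Y)$.
\item For all $z,z'\in\Gamma$, only finitely many lines $Y$ satisfy $d_Y(z,z')>\theta$.
\item We have $d_Y(z,z')\le\theta\, d(z,z')$. If $d_Y(z,z')>\theta$, then $[z,z']$ passes within $\theta$ of every point of $Y$ between $\pi_Y(z)$ and $\pi_Y(z')$.
\end{enumerate}
We identify $\ell$ with $\Z$ and write $\pi:=\pi_\ell$, so that $\pi(a^kz)=k+\pi(z)$.

We now fix three integers $K\ll T\ll R$. First choose $K\ge3\theta$ such that $d_Y(1,b)\le K/2$ for all lines $Y$; thus $K=O(1)$. Then choose $T$ large compared with the finitely many bounds $O(1)$ that occur below. None of these depends on $T$ or $R$. Finally choose $R\ge 2\theta(T+2\theta)+1$.
\end{no}

\begin{no}\label{Finite}
For $P\subset\Gamma$, let $\Sigma(P)$ be the set of all points $w$ which lie, on their line $W$, between $\pi_W(z)$ and $\pi_W(z')$ for some $z,z'\in P$ with $d_W(z,z')>K$.
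\begin{lemma*}
Let $G$ be convex cocompact and let $P$ be a finite union of cosets $Gz$. Then $\Sigma(P)$ consists of finitely many $G$-orbits. In particular, only finitely many $G$-orbits of lines $W$ satisfy $\diam\pi_W(P)>K$, and $\pi_W(P)$ is finite whenever $W$ has trivial stabilizer in $G$.
\end{lemma*}
\begin{proof}
Let $w,W,z,z'$ be as above. Use coordinates on $W$ in which $\pi_W(z)\le w=0\le\pi_W(z')$. By (P3), $w$ is $\theta$-close to $[z,z']$. Move from there along the geodesic towards $z$, and use that $P$ is quasiconvex. This gives $y\in P$, at a distance from $w$ bounded in terms of $P$, such that either $y=z$, or $[y,z]$ stays more than $\theta$ away from the interval $[-K,K]\subset W$. By (P3),
\[
\pi_W(y)\le\max\{\pi_W(z)+\theta,\,-K\}.
\]
In the same way we find $y'\in P$ at bounded distance from $w$ with $\pi_W(y')\ge\min\{\pi_W(z')-\theta,K\}$. Hence $d_W(y,y')>\theta$. Since $P$ is locally finite, there are finitely many possible pairs $(y,y')$ modulo $G$. For each pair there are finitely many possible $W$ by (P2), and then finitely many possible $w$.
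\end{proof}
\end{no}

\section{Gluing pieces along lines}\label{SecGlue}

\subsection{Pieces and blocks}

\begin{no}\label{Pieces}
A subgroup is \emph{thick} if $\lim_n d(1,g^n)/n\ge T$ for each of its elements $g\neq1$. A thick subgroup is torsion-free, and its non-trivial elements move every point by at least $T$.

\begin{definition*}
A \emph{piece} is a pair $(G,P)$, where $G$ is a thick convex cocompact subgroup which acts freely on the set of lines, and $P$ is a non-empty finite union of cosets $Gz$. The \emph{lines of the piece} are the lines $W$ which meet $P$ or satisfy $\diam\pi_W(P)>K$.

A \emph{block} is a subgroup $H$ such that $(H,H)$ is a piece all of whose lines meet $H$. We then put $U(H):=\pi(H\setminus\{1\})$.
\end{definition*}

Let $\cP$ be the set of lines of a piece. Then
\begin{equation}\label{Hull}
\pi_X(Y)\in\pi_X(P\setminus X)\qquad\text{for all $Y\in\cP$ and all lines $X\ne Y$.}
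\end{equation}
This is clear if $Y$ meets $P$. Otherwise some $z\in P$ has $d_Y(z,X)>K/2>\theta$, and (P1) applies. Consequently,
\begin{equation}\label{Convex}
d_W(Y,Y')\le K\qquad\text{for all $Y,Y'\in\cP$ and all lines $W\notin\cP$.}
\end{equation}

By Lemma \ref{Finite}, $\cP$ consists of finitely many $G$-orbits. To \emph{place} the piece means to choose \emph{origins} $u_1,\dots,u_k\in\Gamma$ such that the lines $u_i\ell$ form a set of representatives for these orbits. The finite sets
\[
U_i:=\pi(u_i^{-1}P\setminus\ell)\subset\Z
\]
are the \emph{footprints} of the placed piece. Replacing $u_i$ by $u_ia^{-m}$ translates $U_i$ by $m$. We call $(x,y)\in\Z^2$ a \emph{$b$-edge} of a subset of $\Gamma$ if this subset contains $a^xba^{-y}$. If $(x,y)$ is a $b$-edge of $u_i^{-1}Gu_j$, then $\pi(a^xb)\in U_i$ and $\pi(a^yb^{-1})\in U_j$ by \eqref{Hull}. Hence
\begin{equation}\label{Ends}
x\text{ is within $K$ of }U_i\quad\text{and}\quad y\text{ is within $K$ of }U_j.
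\end{equation}
\end{no}

\subsection{The gluing proposition}

\begin{no}\label{Glue}
The point of the next result is that its output has the same constants $K$ and $T$ as its input. The first step of the proof is the local-to-global argument of \cite[Lemma 2.4]{BBFS}.

\begin{proposition*}
Consider finitely many placed pieces, and assume that any two of their footprints are at distance at least $R$. Let $H$ be the group generated by the sets $u_i^{-1}Gu_j$, where $(G,P)$ is one of the pieces and $u_i,u_j$ are origins of this piece. Then $H$ is a block, $U(H)$ is contained in the union of the footprints, and every $b$-edge of $H$ is a $b$-edge of one of the sets $u_i^{-1}Gu_j$.
\end{proposition*}

\begin{proof}
Form a graph of groups as follows. There is a central vertex with trivial group. For each piece $(G,P)$ there is a vertex with group $G$, joined to the center by one edge $e_i$ for each of its origins $u_i$. Let $\widetilde H$ be the fundamental group based at the center. It maps onto $H$ by $e_ige_j^{-1}\mapsto u_i^{-1}gu_j$.

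In the Bass--Serre tree, the lifts of the center correspond to the elements $h\in\widetilde H$. Label the lift $h$ by the line $h\ell$. Consider the vertex joined to $h$ by the lift of $e_i$. Since $G$ acts freely on lines, the neighbours of this vertex are labelled bijectively by the lines in $hu_i^{-1}\cP$.

Let $X_0,\dots,X_n$ be the labels along a geodesic of the tree. Consecutive labels are distinct. For $0<r<n$, the projections of $X_{r-1}$ and $X_{r+1}$ to $X_r$ lie in two different footprints by \eqref{Hull}, in the coordinates given by the vertex. Thus $d_{X_r}(X_{r-1},X_{r+1})\ge R$. We claim that for $n\ge1$,
\begin{equation}\label{Chain}
X_n\ne X_0\quad\text{and}\quad\pi_{X_0}(X_n)=\pi_{X_0}(X_1).
\end{equation}
Indeed, for $n\ge2$ induction gives $d_{X_1}(X_0,X_n)=d_{X_1}(X_0,X_2)\ge R$, and (P1) applies. It follows that $\widetilde H=H$, that $H$ acts freely on the lines which meet it, and that $U(H)$ lies in the union of the footprints. Moreover $d_{X_r}(X_0,X_n)\ge R$ for $0<r<n$. If $X_0$ contains $a^x$ and $X_n$ contains $a^xb$, this forces $n=1$, which proves the assertion on $b$-edges.

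Let $W$ be a line disjoint from $H$. Any two points of $\pi_W(H)$ are of the form $\pi_W(X_0)$ and $\pi_W(X_n)$; choose the geodesic with $n$ minimal. If $n\ge2$, then the projection to $X_1$ of one of $X_0,X_n$ is more than $\theta$ away from $\pi_{X_1}(W)$. By (P1) this line can be replaced by $X_1$, contradicting minimality. So $n\le1$, and \eqref{Convex} gives $\diam\pi_W(H)\le K$. In particular $W$ has trivial stabilizer in $H$.

It remains to show that $H$ is thick and convex cocompact. Let $h\in H$, and let $X_0=\ell,\dots,X_n=h\ell$ be the labels from $1$ to $h$. Then $X_r=h_r\ell$ with $h_r=s_1\cdots s_r$, where each $s_r$ lies in one of the sets $u_i^{-1}Gu_j$. For $0<r<n$ let $m_r\in X_r$ be a midpoint between $\pi_{X_r}(1)$ and $\pi_{X_r}(h)$. By \eqref{Chain} we have $d_{X_r}(m_r,m_{r'})\ge(R-1)/2$ for $r'\ne r$. By (P3), the points $m_r$ are therefore at mutual distance at least $T+2\theta$, and they are $\theta$-close to $[1,h]$. Hence
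\[
d(1,h)\ge(n-2)T.
\]
This gives the thickness bound for elements which act hyperbolically on the tree. All other elements are conjugate into one of the groups $G$.

Since footprints are finite, (P3) also shows that the $h_r$ lie within a uniform distance of $[1,h]$. The sets $u_i^{-1}Gu_j\cup\{1\}$ are quasiconvex, so $H$ is quasiconvex. Finally, a bound on $d(1,h)$ bounds $n$ and all $d(1,s_r)$. So $H$ is locally finite.
\end{proof}
\end{no}

\section{Enlarging a block}\label{SecEnlarge}

\subsection{Projections of an orbit}

\begin{no}\label{Orbit}
Thickness will be used through the following lemma.
\begin{lemma*}
Let $H$ be a block, $W$ a line disjoint from $H$, and $z\in\Gamma$.
\begin{enumerate}[(i)]
\item We have $d_W(1,hz)=O(1)$ for all $h\in H$, with at most one exception.
\item If $1\ne h\in H$, then $\max\{d(z,W),d(hz,W)\}\ge T/2-O(1)$.
\end{enumerate}
\end{lemma*}
\begin{proof}
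Let $C$ be the set of vertices on geodesics between points of $H$. It is $H$-invariant and $O(1)$-quasiconvex. Suppose $x\in[h,h']$ satisfies $d_W(x,1)>K+\theta$. By (P3), both $[h,x]$ and $[x,h']$ pass $O(1)$-close to $\pi_W(1)$, and so $x$ itself is $O(1)$-close to $\pi_W(1)$. Hence $\diam\pi_W(C)=O(1)$. Let $v$ be a point of $C$ nearest to $z$.

(i) If $d_W(hv,hz)\le\theta$, then $d_W(1,hz)=O(1)$. Otherwise $[hv,hz]$ contains a point $y$ which is $\theta$-close to $\pi_W(hv)$, hence $O(1)$-close to $\pi_W(1)$. Since $hv$ is a point of $C$ nearest to $y$, it is $O(1)$-close to the projection of $\pi_W(1)$ to $C$. By thickness this happens for at most one $h$.

(ii) Let $D$ be the maximum. Since $d(v,hv)\ge T$, the geodesic $[z,hz]$ passes $O(1)$-close to $v$ and $hv$. So these two points are within $D+O(1)$ of their projections to $W$, and $T\le2D+O(1)$.
\end{proof}
\end{no}

\subsection{Three enlargements}

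\begin{no}\label{Enlarge}
\begin{definition*}
Let $H$ be a block and $Q\subset\Gamma$. A piece $(G,P)$ is an \emph{enlargement of $H$ along $Q$} with \emph{base} $J\subset P$ if $1\in J$, $|J|\le2$, $tHt^{-1}\subset G$ for $t\in J$, and the following hold.
\begin{enumerate}[(E1)]
\item The \emph{base lines} $t\ell$, $t\in J$, lie in distinct $G$-orbits, and $\pi(t^{-1}P)$ lies in the $R$-neighbourhood of $\pi(HQ)$.
\item If $t,t'\in J$ and $(x,y)$ is a $b$-edge of $t^{-1}Gt'$, then $t=t'$ and $(x,y)$ is a $b$-edge of $H$.
\item If $W$ is not in the $G$-orbit of a base line, then $\pi_W(P)$ lies in the $R/2$-neighbourhood of a set of at most six points of $W$.
\end{enumerate}
\end{definition*}

\begin{proposition*}
Let $H$ be a block. The following pairs are enlargements of $H$.
\begin{enumerate}[(i)]
\item For $z\in\Gamma$, the pair $(H,H\cup Hz)$, along $\{1,z\}$ and with base $\{1\}$.
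\item Let $\gamma$ be loxodromic, and suppose that no non-trivial power of $\gamma$ lies in $H$ or stabilizes a line. For large $n$, take $G=P=\langle H,\gamma^{2n}\rangle$, along $\langle\gamma\rangle$ and with base $\{1\}$.
\item Let $\gamma$ be elliptic of infinite order, and let $c\in\Gamma$ be such that $\langle\gamma\rangle c$ has diameter $O(1)$. For large $n$, take $G=\langle H,\gamma^nH\gamma^{-n}\rangle$ and $P=G\cup G\gamma^n$, along $\{1,c\}$ and with base $\{1,\gamma^n\}$.
\end{enumerate}
\end{proposition*}

Part (i) is immediate from Lemma \ref{Orbit}(i). The rest of this subsection proves (ii) and (iii) together.
\end{no}

\begin{no}\label{Tree}
We use a tree on which an abstract free product $\widetilde G$ acts, where $\widetilde G$ maps onto $G$. To each vertex $v$ we attach a union of lines $P_v$, and to each edge $e$ a point $c_e\in\Gamma$, equivariantly.

In case (ii), let $\widetilde G=H*\langle u\rangle$ with $u\mapsto\gamma^{2n}$. The vertices are the cosets $gH$, and the edge $g\in\widetilde G$ joins $gH$ to $guH$. Put $P_{gH}:=gH\ell$ and $c_g:=g\gamma^n$.

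In case (iii), let $\widetilde G=H*H'$, where $H'$ is a copy of $\gamma^nH\gamma^{-n}$. The edge $g$ joins the vertices $gH$ and $gH'$. Put $P_{gH}:=gH\ell$, $P_{gH'}:=g\gamma^nH\ell$ and $c_g:=gc$.

In both cases let $S_v$ be the union of $P_v$ and the points $c_e$ for the edges $e$ at $v$.

\begin{lemma*}
There is $\kappa$, independent of $n$ and equal to $O(1)$ in case (iii), such that the following hold for large $n$.
\begin{enumerate}[(a)]
\item If $e$ joins $v$ and $v'$, then $(x|x')_{c_e}\le\kappa$ for all $x\in S_v$ and $x'\in S_{v'}$.
\item Let $e\ne e'$ be edges at $v$. In case (iii), $d(c_e,c_{e'})\ge T$. In case (ii), $d(c_e,c_{e'})$ and $d(c_e,P_v)$ tend to infinity with $n$, uniformly in $v,e,e'$.
\item Fix $\kappa'=2\kappa+O(1)$. A line not contained in $P_v$ passes within $\kappa'$ of $c_e$ for at most one edge $e$ at $v$.
\item If $v,v'$ are adjacent, then $P_{v'}$ is disjoint from $P_v\{1,b,b^{-1}\}$.
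\end{enumerate}
\end{lemma*}

\begin{proof}
\emph{Case (ii).} Let $\pr$ be a nearest point projection to $\langle\gamma\rangle$. By Lemma \ref{Finite}, the sets $\pi_W(\langle\gamma\rangle)$ have uniformly bounded diameter. So no line runs close to a long segment of $\langle\gamma\rangle$, and the sets $\pr(W)$ have uniformly bounded diameter too. Since $H\cap E(\gamma)=\{1\}$, the same holds for the sets $\pr(h\langle\gamma\rangle)$ with $1\ne h\in H$. Finally, $\pr(H)$ is bounded by Lemma \ref{Power}. Therefore $\pr$ is bounded on $H\ell\cup(H\setminus\{1\})\langle\gamma\rangle$. This set contains all of $S_H$ except the two points $\gamma^{\pm n}$.

Now (b) follows since $\pr$ is coarsely Lipschitz. For (a) we may assume $c_e=\gamma^n$, $x\in S_H$ and $x'\in\gamma^{2n}S_H$. Unless $x$ or $x'$ equals $c_e$, the point $\gamma^n$ lies between $\pr(x)$ and $\pr(x')$ and far from both, so $[x,x']$ passes within a bounded distance of it. A line violating (c) would have a projection to $\langle\gamma\rangle$ whose diameter tends to infinity with $n$. Two points violating (d) would be within $\kappa+d(1,b)$ of $c_e$ by (a), which contradicts (b).

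\emph{Case (iii).} Here (b) is thickness and (c) is Lemma \ref{Orbit}(ii). The set $S:=H\ell\cup Hc$ is quasiconvex. It is also locally finite: since $\pi(H)$ is finite, a bound on $d(1,ha^k)$ bounds $k$ by (P3), and hence bounds $d(1,h)$. For (a) it suffices to bound $(x|\gamma^nx')_c$ for $x,x'\in S$, because $S_{H'}$ lies in the $O(1)$-neighbourhood of $\gamma^nS$.

Given $r$, there is a finite set $F\subset S$ such that each $x\in S$ has some $y\in F$ with $y=x$ or $(x|y)_c\ge r$. Call $n$ \emph{bad} if $(x|\gamma^nx')_c\ge r$ for some $x,x'\in S$. In this case $(y|\gamma^ny')_c\ge r-O(1)$ for some $y,y'\in F$. If $n$ and $n'$ are bad with the same pair $(y,y')$, then $(y|\gamma^{n-n'}y)_c\ge r-O(1)$. So $\gamma^{n-n'}$ moves both $c$ and the point of $[c,y]$ at distance $r-O(1)$ from $c$ by $O(1)$. These bounds do not depend on $r$. By acylindricity there is $r=O(1)$ for which only finitely many $n$ are bad. This proves (a).

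If $x\in H\ell$ and $x'\in\gamma^nH\ell$ violate (d), then by (a) the points $x$ and $\gamma^{-n}x'$ of $S$ are $O(1)$-close to $c$. This leaves finitely many possibilities for $\gamma^n$.
\end{proof}
\end{no}

\begin{no}
\begin{proof}[Proof of Proposition \ref{Enlarge}(ii) and (iii)]
Let $e_1,\dots,e_k$ be the edges on the geodesic from $v$ to $v'$, and let $x\in S_v$ and $x'\in S_{v'}$. By (a) and (b), Lemma \ref{Broken} applies to $x,c_{e_1},\dots,c_{e_k},x'$. In particular,
\begin{equation}\label{Cut}
(x|x')_{c_{e_i}}\le\kappa+2\delta\qquad(1\le i\le k).
\end{equation}

\emph{The group $G$.} The length estimate of Lemma \ref{Broken} gives $d(x,x')>d(1,b)$ if $k\ge2$. So (d) holds for all $v\ne v'$. It follows that $\widetilde G=G$, that the base lines have trivial stabilizers and distinct orbits, and that (E2) holds. The length estimate also shows that $G$ is locally finite, since the sets $S_v$ are. It shows that $G$ is thick as well. In case (ii) this is clear from (b). In case (iii), an element acting hyperbolically on the tree translates by at least two edges, so its stable length is at least $2(T-2\kappa-2\delta)\ge T$. By \eqref{Cut}, a geodesic between points of $G$ passes close to the successive points $c_e$. In between it stays close to a translate of the quasiconvex set $H$, and hence close to $G$. So $G$ is quasiconvex.

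\emph{Proof of (E1).} Let $Y=t\ell\subset P_v$ be a base line and let $x\in P\setminus P_v$. Let $e$ be the first edge from $v$ towards $x$. Suppose that $d_Y(x,c_e)>\theta$. Then $w:=\pi_Y(x)$ is $\theta$-close to $[c_e,x]$, while $(w|x)_{c_e}\le\kappa+2\delta$ by \eqref{Cut}. Hence $d(w,c_e)\le\kappa+O(1)$. In case (ii) this contradicts (b), and in case (iii) it gives $d_Y(x,c_e)=O(1)$. In both cases $t^{-1}c_e$ is $O(1)$-close to $HQ$. Since $P\cap P_v=tH$, this proves (E1).

\emph{Proof of (E3).} Let $W$ be a line contained in no $P_v$. We may assume $\diam\pi_W(P)>\theta$. By (P3) and \eqref{Cut}, there are a vertex $v$ and a point $w\in W$ within $\kappa+O(1)$ of a geodesic between two points of $S_v$. Suppose that $x\in P$ lies beyond an edge $e$, as seen from $v$, and that $d_W(x,c_e)>\theta$. Then some $w'\in W$ is $\theta$-close to $[c_e,x]$, and \eqref{Cut} gives $(w|w')_{c_e}\le2\kappa+O(1)$. Since $W$ is quasiconvex, it passes within a distance $\kappa'=2\kappa+O(1)$ of $c_e$.

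Call $e$ \emph{near} if $d(c_e,W)\le\kappa'$. By (c), there is at most one near edge at each vertex. Let $v'$ be the other end of the near edge at $v$, or $v':=v$ if there is none. Every point of $P$ outside $P_v\cup P_{v'}$ lies beyond an edge at $v$ or $v'$ which is not near. Hence $\pi_W(P)$ lies in the $\theta$-neighbourhood of $\pi_W(S_v\cup S_{v'})$. Each of $S_v$ and $S_{v'}$ is a translate of a set $H\ell\cup Hz\cup Hz'$. By Lemma \ref{Orbit}(i), its projection to $W$ lies within $O(1)$ of three points. This proves (E3). It also shows that $W$ has trivial stabilizer in $G$, so $(G,P)$ is a piece.
\end{proof}
\end{no}

\section{Periodic partial actions}\label{SecPeriodic}

\subsection{Conditions and their extensions}

\begin{no}
Fix six distinct primes $p_1,\dots,p_6>100R$, let $p$ be their product, and put
\[
A:=\{x\in\Z\mid x\text{ is at distance greater than $3R$ from each }p_j\Z\}.
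\]
This set is $p$-periodic, and its density is at least $1-6(6R+1)/(100R)>1/2$.

\begin{definition*}
Let $H$ be a block and $q$ a positive multiple of $p$. An integer is \emph{fresh} for $(H,q)$ if its distance from $A\cup(U(H)+2q\Z)$ is greater than $2R$. A set is fresh if all its elements are. The pair $(H,q)$ is a \emph{condition} if the following hold.
\begin{enumerate}[(C1)]
\item $U(H)\subset[-q+2R,\,q-2R]$.
\item $H$ has no $b$-edge in $A\times A$.
\item Every set of at most six integers has a fresh translate.
\end{enumerate}
\end{definition*}

The pair $(\{1\},p)$ is a condition. Indeed, all multiples of the $p_j$ are fresh, so (C3) follows from the Chinese remainder theorem.

Let $(H,q)$ be a condition. Its \emph{$k$-th copy} is the piece $(H,H)$ placed with origin $a^{-2kq}$. This copy has footprint $U(H)+2kq$ and contributes the group $a^{2kq}Ha^{-2kq}$. By Proposition \ref{Glue}, the copies with $|k|\le N$ generate a block $H_N$ which has no $b$-edge in $A\times A$. Put
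\[
H_\infty:=\bigcup_N H_N\qquad\text{and}\qquad L:=H_\infty\langle a^{2q}\rangle.
\]
The group $H_\infty$ is normalized by $a^{2q}$ and meets $\ell$ trivially. We obtain a partial right action on $\Z$ by declaring
\[
x\cdot g=y\quad:\Longleftrightarrow\quad a^xga^{-y}\in H_\infty.
\]
It commutes with translation by $2q$, and $g\in L$ if and only if $0\cdot g$ is defined and lies in $2q\Z$. A condition $(H',q')$ \emph{extends} $(H,q)$ if $q\mid q'$ and $H_\infty\subset H'_\infty$. Its partial action then extends that of $(H,q)$.
\end{no}

\begin{no}\label{Extend}
A placed piece $(G,P)$ \emph{fits} the condition $(H,q)$ if there is a finite set $I\subset\Z$ with the following properties.
\begin{enumerate}[(F1)]
\item The footprints of the piece and of the copies with $k\notin I$ are at mutual distance at least $R$.
\item For each $k\in I$, the group $a^{2kq}Ha^{-2kq}$ lies in some $u_i^{-1}Gu_i$.
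\item No set $u_i^{-1}Gu_j$ has a $b$-edge in $A\times A$.
\end{enumerate}

\begin{lemma*}
Suppose that a placed piece fits $(H,q)$, and let $r\ge6$. For every sufficiently large odd $M$ there is an extension $(H',Mq)$ such that $H'$ contains all sets $u_i^{-1}Gu_j$. Moreover, every set of at most $r$ integers with a fresh translate for $(H,q)$ has one for $(H',Mq)$.
\end{lemma*}
\begin{proof}
Apply Proposition \ref{Glue} to the piece and to the copies with $|k|\le(M-1)/2$ and $k\notin I$. The resulting block $H'$ satisfies (C2), and it satisfies (C1) for large $M$. By (F2) it contains the groups of $M$ consecutive copies, so $H_\infty\subset H'_\infty$.

The integers which cease to be fresh form a number of residue classes modulo $2Mq$ which is bounded independently of $M$. The shifts which made a given set fresh form at least $M$ such classes, if there are any. This proves the last assertion, and with it (C3).
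\end{proof}

All non-trivial extensions below come from this lemma. We call $M$ the \emph{multiplier}.
\end{no}

\begin{no}\label{Fit}
\begin{lemma*}
Let $(H,q)$ be a condition. Let $Q$ be either a finite set containing $1$, or a loxodromic cyclic group with $Q\cap L=\{1\}$. If $N$ is large, then every enlargement $(G,P)$ of $H_N$ along $Q$ has a placement which fits $(H,q)$. The origin on $\ell$ is $1$, and the origin on a second base line $t\ell$ is $ta^{-m}$ with $m\in2q\Z$. For the other origins $u_j$, the sets $\pi(u_j^{-1}P)$ can be put arbitrarily far to the right.
\end{lemma*}
\begin{proof}
The set $\Sigma(Q)\cap La^q$ is finite by Lemma \ref{Finite}. In the cyclic case this is because each $Q$-orbit meets $La^q$ at most once. Put $s:=(2N+1)q$, so that $\pi(H_N)\subset[-s+2R,s-2R]$. We claim that for large $N$,
\[
\pi(H_NQ)\subset[-s,s].
\]
If $\pm\pi(hz)>s$ with $h\in H_N$ and $z\in Q$, then $h^{-1}a^{\pm s}\in\Sigma(Q)\cap La^q$. Since $H_\infty\cap\ell=\{1\}$, different values of $N$ give different points. The claim follows.

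By (E1), the footprint at the origin $1$ lies in $[-s-R,s+R]$. It is therefore at distance at least $R$ from the footprints of the copies with $|k|>N$. Let $I:=[-N,N]$. If there is a second base line, choose $m\in2q\Z$ with $m>2s+3R$, and add $m/2q+[-N,N]$ to $I$. Then (F2) holds.

By (E3) and (C3), we can choose each remaining origin $u_j$ so that $\pi(u_j^{-1}P)$ lies within $R/2$ of fresh integers. Further shifts by multiples of $2q$ move these sets far apart and far to the right. This gives (F1). By \eqref{Ends}, a $b$-edge involving one of these origins has an end outside $A$. The remaining $b$-edges are translates by $2q\Z$ of $b$-edges of $H_N$, by (E2). This gives (F3).
\end{proof}
\end{no}

\subsection{What can be achieved by an extension}

\begin{no}\label{Steps}
\begin{proposition*}
Let $(H,q)$ be a condition.
\begin{enumerate}[(i)]
\item If $x\cdot g$ is undefined, then in some extension it is defined and larger than any prescribed number.
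\item If $\gamma$ is loxodromic or of finite order, then there are $k\geq1$ and an extension $(H',q')$ in which $0\cdot\gamma^k\in2q'\Z$.
\item For every $\gamma\in\Gamma$ there are $k\ge1$ and an extension in which $0\cdot\gamma^k\in2q\Z$.
\item For every $g\ne1$ there are $x\in\Z$ and an extension in which $x\cdot g$ is defined and different from $x$.
\item Let $F\subset\Z$ be finite and fresh. Let $t_x$, $x\in F$, be fresh integers at distance at least $2R$ from $F$ and from each other. Then in some extension $x\cdot b=t_x$ for all $x\in F$.
\end{enumerate}
\end{proposition*}
\begin{proof}
(i) Put $z:=a^xg$ and apply Lemmas \ref{Fit} and \ref{Extend} to the enlargement in Proposition \ref{Enlarge}(i). The line $z\ell$ is disjoint from $H_N$, so $z\in H_Nu_ja^y$ for an origin $u_j\ne1$ and some $y\in\pi(u_j^{-1}P)$. In the extension $x\cdot g=y$.

(ii) If $\gamma^k\in L$ for some $k\ge1$, the trivial extension works. Suppose next that a non-trivial power of $\gamma$ stabilizes a line $z\ell$. By (i) we can extend so that $z\ell=h\ell$ with $h\in H'_\infty$. This power then lies in $h\langle a\rangle h^{-1}$, and a further power lies in $H'_\infty\langle a^{2q'}\rangle$. In the remaining case we apply Lemmas \ref{Fit} and \ref{Extend} to Proposition \ref{Enlarge}(ii), and obtain $0\cdot\gamma^{2n}=0$.

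(iii) By (ii) we may assume that $\gamma$ is elliptic of infinite order. The same two lemmas, applied to Proposition \ref{Enlarge}(iii), give $\gamma^na^{-m}\in H'$ with $m\in2q\Z$.

(iv) We may assume $g\notin\ell$. Choose $x$ such that $\pi(a^xg)=x+\pi(g)$ is fresh. Since $\pi(H_\infty\ell\setminus\ell)\subset U(H)+2q\Z$, the value $x\cdot g$ is undefined. Now use (i).

(v) Consider the piece with $G=\{1\}$ and $P=\{1\}\cup\{a^xb\mid x\in F\}$. For a line $W\ne\ell$ we have $d_W(a^xb,\ell)\le K/2$, and so $\diam\pi_W(P)\le K$. Thus the lines of the piece are $\ell$ and the lines $a^xb\ell$, which are distinct because $\pi(a^xb)=x+\pi(b)$. Choose the origins $1$ and $a^xba^{-t_x}$. The footprints lie within $K$ of $F$ and of the $t_x$, respectively. By \eqref{Ends} the piece fits with $I=\emptyset$, and Lemma \ref{Extend} applies.
\end{proof}
\end{no}

\begin{no}\label{HT}
\begin{proposition*}
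Let $(x_i)$ and $(y_i)$ be two $k$-tuples of distinct integers. Every condition has an extension in which some element of $\Gamma$ maps $x_i$ to $y_i$ for all $i$.
\end{proposition*}
\begin{proof}
Call a finite set $F\subset\Z$ \emph{loose} if $F\cup\{y\}$ has a fresh translate for every $y\in\Z$. By (C3), a finite subset of one residue class modulo $2q$ is loose. By Lemma \ref{Extend}, a loose set stays loose in an extension with large multiplier.

We claim that for every finite $F$ there are $g\in\Gamma$ and an extension in which $F\cdot g$ is defined and loose. This is clear for $F=\emptyset$. Suppose it has been achieved for $F$, and let $F':=F\cup\{y\}$. By Proposition \ref{Steps}(i) we can make $y\cdot g$ defined while $F\cdot g$ stays loose. Then $F'\cdot ga^s$ is fresh for some $s$. By Proposition \ref{Steps}(v), we can let $b$ map this set into a single fresh residue class of the current period. Then $F'\cdot ga^sb$ is loose, which proves the claim.

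So we may assume that all $x_i\cdot g$ and $y_i\cdot g$ are defined and fresh, for some $g$ and some extension $(H,q)$. Choose $m\in2q\Z$ so that the $2k$ integers $x_i\cdot g$ and $y_i\cdot g+m$ are distinct. Choose fresh integers $t_i$ far from these and from each other, and then a large $s\in2q\Z$. By Proposition \ref{Steps}(v) we can arrange that $x_i\cdot gb=t_i$ and $y_i\cdot ga^mb=t_i+s$. Then $gba^sb^{-1}a^{-m}g^{-1}$ maps $x_i$ to $y_i$.
\end{proof}
\end{no}

\section{Proofs of the theorems from the introduction}\label{SecProofs}

\subsection{The limit action}

\begin{no}\label{Minimal}
Consider an action with property (1) of Theorem \ref{Toeplitz}. Let $\Delta_x$ be the stabilizer of $x$, so that $\Delta_{x\cdot g}=g^{-1}\Delta_xg$. Let $Z$ be the closure of $\{\Delta_x\mid x\in\Z\}$, and let $V_{n,x}$ be the closure of $\{\Delta_y\mid y\in x+2q_n\Z\}$.

\begin{lemma*}
The set $Z$ is a URS. For each $n$ the sets $V_{n,x}$ form a clopen partition of $Z$, and there is a divisor $e_n$ of $2q_n$ such that $V_{n,x}=V_{n,y}$ if and only if $e_n\mid x-y$. Every neighbourhood of $\Delta_x$ contains $V_{n,x}$ for large $n$.
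\end{lemma*}
\begin{proof}
The last assertion follows directly from (1). It shows that $\Delta_x$ is uniformly recurrent for every power of $a$. Hence $Z$ is minimal for $a$, and $V_{n,x}$ is minimal for $a^{2q_n}$. Minimal sets are equal or disjoint, and $a$ permutes the finitely many sets $V_{n,x}$ cyclically.
\end{proof}
\end{no}

\begin{no}
\begin{proof}[Proof of Theorem \ref{Toeplitz}]
We build a sequence of conditions $(H^n,q_n)$, each extending the previous one. The first two steps will ensure that $\Delta_x$ determines $x$ modulo $p$.

Apply Proposition \ref{Steps}(v) to the condition $(\{1\},p)$ to obtain $(H^1,q_1)$ with $0\cdot b=p$. The set $U(H^1)$ lies within $K$ of $\{0,p\}$. The six integers $x_j:=2q_1/p_j$ are therefore fresh if the multiplier is large, since each is a multiple of one of our primes. Apply Proposition \ref{Steps}(v) again to obtain $(H^2,q_2)$, in which each $x_j\cdot b$ is defined and different from $x_j+p$.

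Now run through all the countably many instances of Proposition \ref{Steps}(i)--(iv) and of Proposition \ref{HT}, each infinitely often. The union of the partial actions is an action of $\Gamma$ on $\Z$ with properties (1)--(3). Property (4) follows from Proposition \ref{Steps}(ii) for the element $a^x\gamma a^{-x}$, because the $n$-th partial action commutes with translation by $2q_n$.

It remains to prove (5). Every subgroup in $V_{1,0}$ contains $ba^{-p}$, while $\Delta_{x_j}$ does not. So $e_1$ divides $2q_1$ but none of the numbers $2q_1/p_j$, and hence $p\mid e_1$. By Lemma \ref{Minimal} there is a continuous map $\psi\colon Z\to\Z/p\Z$ with $\psi(\Delta_x)=x\bmod p$. Let $B\subset Z$ be the preimage of the residues of $A$. By (C2) we have $A\cap(A\cdot b)=\emptyset$. So the open set $B\cap b^{-1}Bb$ contains no $\Delta_x$, and is therefore empty.

An invariant probability measure on $Z$ would give the same mass to all fibres of $\psi$, since $a$ permutes them cyclically. The disjoint sets $B$ and $b^{-1}Bb$ would then both have measure greater than $1/2$, which is impossible.
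\end{proof}
\end{no}

\begin{no}\label{Many}
\begin{lemma*}
The construction yields continuum many pairwise disjoint sets $Z$.
\end{lemma*}
\begin{proof}
Given an infinite set $\Pi$ of primes, we may take the multipliers to be distinct elements of $\Pi$. There are continuum many such sets with pairwise finite intersections. Suppose that two of them, $\Pi$ and $\Pi'$, give minimal sets $Z$ and $Z'$ which meet. Then $Z=Z'$.

Fix $n$. The stabilizer $\Delta'_0$ of the second action lies in one of the clopen sets $V_{n,x}$. So does $\Delta'_{2q'_m}$ for large $m$, and hence $e_n\mid2q'_m$. Thus $e_n$ divides $2p\prod_{M\in\Pi\cap\Pi'}M$ for all $n$. The decreasing sequence $V_{n,0}$ is therefore eventually constant, and so eventually equal to $\{\Delta_0\}$. Then $Z$ is finite, which contradicts (5).
\end{proof}
\end{no}

\subsection{Generic subgroups and conservative measures}

\begin{no}
\begin{proof}[Proof of Theorem \ref{Boom}]
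The quotient of $\Gamma$ by its finite radical is acylindrically hyperbolic and has trivial finite radical \cite[Lemma 2.9]{HO}. Taking preimages embeds its Chabauty space equivariantly into $\Sub(\Gamma)$. So we may assume that the finite radical is trivial.

Let $Z$ be one of the sets from Lemma \ref{Many}. By (2), the subgroup $\Delta_0$ is core-free and co-highly transitive. By (3) and Lemma \ref{Minimal}, it is a boomerang subgroup. Each of these three properties is conjugation invariant and is a countable intersection of open conditions. Since the conjugacy class of $\Delta_0$ is dense in $Z$, they hold on a dense $G_\delta$-subset of $Z$.
\end{proof}
\end{no}

\begin{no}
For Theorem \ref{Main} we use two classical facts about the relation $E_0$ of eventual equality on $\{0,1\}^{\mathbb N}$. First, if a homeomorphism of a perfect Polish space has a dense orbit, then there is a continuous injection $f$ of $\{0,1\}^{\mathbb N}$ into this space such that $\xi\,E_0\,\eta$ if and only if $f(\xi)$ and $f(\eta)$ lie in one orbit \cite[Theorem 3.4.5]{BK}. Second, $E_0$ has non-atomic ergodic non-singular probability measures of type $\mathrm{II}_\infty$ and of every type $\mathrm{III}_\lambda$; see \cite{KW}.

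\begin{proof}[Proof of Theorem \ref{Main}]
Choose $\cX$ so that every element of infinite order is loxodromic. Then (4) applies to all $\gamma\in\Gamma$. Let $Z$ be one of the sets from Lemma \ref{Many}. It supports no IRS, so it is infinite and hence perfect.

Given $\gamma$ and $x$, take $n,k,m$ as in (4) and put $V:=V_{n,x}$. Every subgroup in $V$ contains $\gamma^ka^{-m}$. Therefore the clopen set $V$ is invariant under $a^m$, and
\begin{equation}\label{Local}
\gamma^{-k}\Delta\gamma^k=a^{-m}\Delta a^m\qquad\text{for all }\Delta\in V.
\end{equation}
Let $O_\gamma$ be the union of these sets $V$ over all $x$. Let $Z_0$ be the set of those $\Delta\in Z$ which are core-free and co-highly transitive, satisfy $\Gamma=\Delta\langle a\rangle$, and have all their conjugates in $\bigcap_\gamma O_\gamma$. This is an invariant $G_\delta$-set containing every $\Delta_x$. So $Z_0$ is a perfect Polish space on which $a$ has a dense orbit, and on which $\Gamma$ and $\langle a\rangle$ have the same orbits.

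Take $f\colon\{0,1\}^{\mathbb N}\to Z_0$ as above, and a measure $\nu$ of the desired type. Put
\[
\mu:=\tfrac13\sum_{j\in\Z}2^{-|j|}(a^j)_*f_*\nu.
\]
This measure is non-atomic, and it is non-singular and ergodic for $a$, hence also for $\Gamma$. The orbit relation restricted to the image of $f$ is isomorphic to $(E_0,[\nu])$, so $\mu$ has the same Krieger type as $\nu$. Its support is $Z$ by minimality.

An ergodic non-singular automorphism of a non-atomic space is conservative, and so are all its powers. Thus every $a^m$ is conservative. Let $\gamma\in\Gamma$ and $\mu(B)>0$. Since $\mu(O_\gamma)=1$, we have $\mu(B\cap V)>0$ for one of the sets $V$ above. By \eqref{Local}, the set $B\cap V$ is not wandering for $\gamma^k$. Hence $B$ is not wandering for $\gamma$, and $\mu$ is an ECRS.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lattices}]
After dividing by its finite radical, the hyperbolic quotient satisfies the hypothesis of Theorem \ref{Main}. Taking preimages of subgroups is an equivariant embedding of Chabauty spaces and does not change coset spaces. So it preserves all conclusions except core-freeness. A lattice as in the statement is non-elementary and hyperbolic relative to its cusp subgroups. These are finitely generated and virtually nilpotent, hence residually finite. Dehn filling along sufficiently deep finite index subgroups therefore gives a non-elementary hyperbolic quotient \cite{Osin07}.
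\end{proof}
\end{no}

\end{document}
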